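\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}\noindent\thesection. {\bf #1.}\ }
\newcommand{\subs}[1]{\par\medskip\refstepcounter{subsection}\noindent\thesubsection. {\bf #1.}\ }
\newcommand{\X}{{\mathcal X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bmo}{{\mathrm{BMO}_\rho}}
\newcommand{\blo}{{\mathrm{BLO}_\rho}}
\newcommand{\ls}{\lesssim}
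\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\,\frac{dt}t}
\DeclareMathOperator*{\einf}{essinf}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{\Large\bf THE RANGE OF THE LITTLEWOOD-PALEY $g$-FUNCTION ON RD-SPACES
AND APPLICATIONS TO SCHR\"ODINGER OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B25;
Secondary 42B35, 42B30, 35J10.

{\it Key words and phrases.} RD-space, admissible function, BMO, BLO,
$g$-function, Fefferman-Stein decomposition, Schr\"odinger operator.}}

\vspace{-1.3cm}
\begin{center}
\begin{minipage}{13.5cm}\small
{\sc Abstract.} Let $\rho$ be an admissible function on an RD-space $\X$, and
let $g$ be a nondegenerate Littlewood-Paley function of Schr\"odinger type.
It is known that $f\mapsto[g(f)]^2$ sends $\bmo(\X)$ into $\blo(\X)$. We prove
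a converse: a real function belongs to $\bmo(\X)$ if and only if it equals
$[g(u)]^2-[g(v)]^2$ almost everywhere for two bounded complex functions $u$
and $v$. This is a quadratic Fefferman-Stein decomposition, with no remainder.
We also show that every lower semicontinuous function $h$ of moderate growth
with positive infimum equals $g(f)$ for some $f$ with $|f|\le Ch$. Modulo
bounded functions, the squares $[g(f)]^2$ with $f\in\bmo(\X)$ are dense in
$\blo(\X)$, but for Schr\"odinger operators on $\R^d$ they do not exhaust it.
The positive results cover Schr\"odinger operators with reverse H\"older
potentials in the Euclidean, degenerate and nilpotent settings, as well as
the classical $g$-function on the circle.
\end{minipage}
\end{center}

\sect{Introduction}
Several basic descriptions of BMO say that an endpoint estimate can be
reversed. The Riesz transforms $R_j$ map $L^\infty(\R^d)$ into
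$\mathrm{BMO}(\R^d)$, and Fefferman and Stein \cite{fs} proved that every BMO
function has the form $u_0+\sum_jR_ju_j$ with bounded $u_j$. Uchiyama \cite{u}
gave a constructive proof, which Christ and Geller \cite{cg} extended to
homogeneous groups. Coifman and Rochberg \cite{cr} showed that every real BMO
function is a difference of two functions of bounded lower oscillation (BLO).
Bennett \cite{b} identified BLO, modulo bounded functions, with the image of
BMO under the natural maximal operator.

The Littlewood-Paley $g$-function has a similar endpoint theory. Wang \cite{w}
proved that, for $f\in\mathrm{BMO}(\R^d)$, the function $g(f)$ is in BMO unless
it is infinite almost everywhere. Leckband \cite{l}, for bounded $f$, and Meng
and Yang \cite{my} strengthened the conclusion to $[g(f)]^2\in\mathrm{BLO}$.
Dziuba\'nski et al.\ \cite{dg} treated the BMO space and the $g$-function of a
Schr\"odinger operator with a reverse H\"older potential. Yang, Yang and Zhou
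\cite{yyz} then introduced the spaces $\bmo(\X)$ and $\blo(\X)$ for an
admissible function $\rho$ on an RD-space $\X$, and proved that
\begin{equation}\label{1.1}
\|[g(f)]^2\|_{\blo}\le C\|f\|_{\bmo}^2.
\end{equation}
For recent estimates of this kind, see \cite{lyz,hw}. The paper \cite{yyz}
contains a localized version of Bennett's converse for the maximal operator,
but no converse to \eqref{1.1}. We know of none in the literature, even for
the circle.

The purpose of this paper is to find out which functions are produced by $g$.
Our main result is that the real functions in $\bmo(\X)$ are exactly the
functions
\begin{equation}\label{1.2}
b=[g(u)]^2-[g(v)]^2,\qquad u,\,v\in L^\infty(\X;\mathbb C),
\end{equation}
and that $\|b\|_{\bmo}$ is comparable to the infimum of
$\|u\|_\infty^2+\|v\|_\infty^2$. Like the theorem of Fefferman and Stein,
\eqref{1.2} generates BMO from bounded functions by means of a given operator.
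It needs neither Riesz transforms nor a group structure. By \eqref{1.1}, it is
also a Coifman-Rochberg decomposition. For a single square the answer depends
on the class of $f$. If only the size of $f$ is restricted, then lower
semicontinuity is essentially the only constraint on $g(f)$. If $f\in\bmo$,
there is a further constraint, which comes from unique continuation and is
not visible in \eqref{1.1}.

The paper is arranged as follows.

In Section 2, we fix the assumptions and prove a form of \eqref{1.1} that
also controls local H\"older norms.

In Section 3, we construct oscillating functions whose $g$-function is bounded
below at every point; see Lemma \ref{l3.1}. This is where reverse doubling is
used. We then prescribe $g(f)$ everywhere; see Theorem \ref{t3.1}. The idea of
adding oscillations whose squared amplitude is the current deficit is that of
Nash \cite{n}. The idea of controlling $|f|$ by taking increments perpendicular
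to the current value is that of Uchiyama \cite{u}.

In Section 4, we split a function in $\bmo(\X)$ into regular pieces, one for
each scale, which satisfy a Carleson condition; see Proposition \ref{p4.1}.
This is a variant of the representations of Carleson \cite{c} and Varopoulos
\cite{v}; see also \cite{hr}.

In Section 5, we prove \eqref{1.2}, and we show that one square approximates
any function in $\blo(\X)$ modulo bounded functions; see Theorems \ref{t5.1}
and \ref{t5.2}. Here the corrections cannot be postponed to very fine scales,
as they are in Section 3, since that would destroy the Carleson condition.
Moreover, keeping $u$ bounded makes each scale disturb all the coarser ones.
We therefore find the deficits at all scales at once, by a fixed point argument.

In Section 6, we apply these results to Schr\"odinger operators and to the
circle, and we prove that one square is not enough; see Propositions
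\ref{p6.1} and \ref{p6.2} and Theorem \ref{t6.1}.

We use the following conventions. Unless otherwise stated, $C$ and $c$ are
positive constants depending only on the constants in Definitions \ref{d2.1}
through \ref{d2.3}. We write $a\ls b$ for $a\le Cb$, and $a\sim b$ for
$a\ls b\ls a$. Balls are open, $x_B$ and $r_B$ are the center and radius of
$B$, and $f_B$ is the mean of $f$ over $B$. Functions may be complex-valued.
For real $a$ we put $a_\pm=\max\{\pm a,0\}$.

\sect{Preliminaries}
The first two definitions are taken from \cite{hmy,yyz}.

\begin{defn}\label{d2.1}
Let $(\X,d)$ be a metric space with at least two points, and $\mu$ a regular
Borel measure such that $V_r(x)=\mu(B(x,r))$ is always finite and positive.
We call $\X$ an RD-space if $V_{2r}(x)\ls V_r(x)$ for all $x$ and $r$, and if
there is $\kappa>0$ such that $V_R(x)\gtrsim(R/r)^\kappa V_r(x)$ whenever
$0<r\le R\le\diam(\X)/2$.
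\end{defn}

\begin{defn}\label{d2.2}
A function $\rho:\X\to(0,\infty)$ is admissible if, for some $k_0>0$,
$$\rho(y)\ls\rho(x)\left[1+d(x,y)/\rho(y)\right]^{k_0}\qquad(x,y\in\X).$$
The space $\bmo(\X)$ consists of the locally integrable $f$ for which
$$\|f\|_{\bmo}=\sup_{r_B<\rho(x_B)}|f-f_B|_B+\sup_{r_B\ge\rho(x_B)}|f|_B<\infty.$$
For real $f$, the class $\blo(\X)$ and the quantity $\|f\|_{\blo}$ are defined
in the same way, with $f_B-\einf_Bf$ in place of $|f-f_B|_B$.
\end{defn}

The function $x\mapsto\min\{\diam(\X),\inf_y[\rho(y)+d(x,y)]\}$ is comparable
to $\rho$. Replacing $\rho$ by it affects only constants, so we assume that
$\rho$ is $1$-Lipschitz and $\rho\le\diam(\X)$. Admissibility shows that $\rho$
has a positive infimum on each ball, and that
\begin{equation}\label{2.1}
\rho(y)/t\ls[\rho(x)/t]^{1/(1+k_0)}\quad\text{if }t\ge\rho(x)\text{ and }d(x,y)<t.
\end{equation}
We use freely the John-Nirenberg inequality \cite{cw} and the standard bound
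$|f|_{B(x,t)}\ls\log(2+\rho(x)/t)\|f\|_{\bmo}$.

\begin{lem}\label{l2.1}
{\rm(i)} If $H\in\blo(\X)$, then $H\ge-C\|H\|_{\blo}$ almost everywhere, and
$H_B-\einf_BH\ls\|H\|_{\blo}$ for every ball $B$.

{\rm(ii)} Every real $b\in\bmo(\X)$ can be written as $H_1-H_2+h$, where
$$\|H_1\|_{\blo}+\|H_2\|_{\blo}+\|h\|_\infty\ls\|b\|_{\bmo}.$$
\end{lem}

\begin{proof}
Part (i) is contained in \cite[Theorem 3.2]{yyz}. For (ii), let
$\|b\|_{\bmo}=1$. By the John-Nirenberg inequality, $e^{cb}$ is an $A_2$ weight.
The factorization theorem for weights, which holds on spaces of homogeneous
type (see \cite{cjr,st}), writes it as a quotient of two $A_1$ weights with
controlled constants. Taking logarithms and using Jensen's inequality, we get
$b=F_1-F_2$ with $(F_i)_B-\einf_BF_i\ls1$ for all $B$. By
\cite[Theorem 3.3 and Corollary 3.1]{yyz}, there is a linear operator $K_\rho$
such that $\|F_i-K_\rho F_i\|_{\blo}\ls1$ and $\|K_\rho b\|_\infty\ls1$.
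Take $H_i=F_i-K_\rho F_i$ and $h=K_\rho b$.
\end{proof}

Fix $\beta\in(0,1]$ and put
$$p_t(x,y)=\frac1{V_{t+d(x,y)}(x)}\Big[\frac t{t+d(x,y)}\Big]^\beta,\qquad
P_tf(x)=\int_\X p_t(x,y)f(y)\,d\mu(y).$$
By doubling, $p_t(x,y)\sim p_t(y,x)$, and $p_t(x,y)\sim p_t(x',y)$ if
$d(x,x')\le4t$. Also $P_t1\ls1$, and
\begin{equation}\label{2.2}
p_t(x,y)\ls(t/s)^\beta p_s(x,y)\quad\text{if }t\le s\le d(x,y).
\end{equation}
For $0<\gamma<\beta$ we have $\int d(x,y)^\gamma p_t(x,y)\,d\mu(y)\le C_\gamma t^\gamma$.
We denote by $\pi_{x,t}$ the multiple of $(1-d(x,\cdot)/t)_+$ with integral one.

\begin{defn}\label{d2.3}
A jointly measurable family of kernels $Q_t:\X\times\X\to\R^m$, $t>0$, is a
nondegenerate Littlewood-Paley family if the following conditions hold.

(Q1) $|Q_t(x,y)|\ls[1+t/\rho(x)]^{-\beta}p_t(x,y)$.

(Q2) If $d(x,x')\le t/2$, then
$$|Q_t(x,y)-Q_t(x',y)|+|Q_t(y,x)-Q_t(y,x')|\ls[d(x,x')/t]^\beta p_t(x,y).$$

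(Q3) $|Q_t1(x)|\ls[t/\rho(x)]^\beta$.

(Q4) There are kernels $S_t$ and $c_0\in(0,1)$ such that, for $0<a<t\le c_0\rho(x)$,
\begin{gather*}
0\le S_t(x,y)\ls p_t(x,y),\qquad|S_t1(x)-1|\ls[t/\rho(x)]^\beta,\\
|S_t(x,y)-S_t(x,y')|\ls[d(y,y')/t]^\beta p_t(x,y)\quad\text{if }d(y,y')\le t/2,\\
S_t(x,y)\ge c_0/V_t(x)\quad\text{if }d(x,y)\le c_0t,\\
|S_tf(x)-S_af(x)|\ls\int_a^t|Q_sf(x)|\,\frac{ds}s\quad\text{for bounded }f.
\end{gather*}
The associated $g$-function is $g(f)=(\int_0^\infty|Q_tf|^2\,dt/t)^{1/2}$.
\end{defn}

Such a family is fixed until the end of Section 5. Conditions (Q1) through (Q3)
are of the type used in \cite[Section 6]{yyz}, with regularity required in both
variables. Condition (Q4) excludes degenerate cases such as $Q_t=0$. In the
applications, $S_t$ is the heat or Poisson kernel.

Let $\eta=\beta/3$ and $\lambda_t(x)=\min\{1,\rho(x)/t\}^{\eta/(1+k_0)}$.
For a scalar or vector function $F$, set
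$$[F]_r(x)=\sup_{B(x,r)}|F|+\sup_{y\ne y'\in B(x,r)}\frac{|F(y)-F(y')|}{[d(y,y')/r]^\eta}.$$
This quantity increases with $r$, and $[FG]_r\le[F]_r[G]_r$. In the spirit of
Wilson's intrinsic square function \cite{wi}, let $\cT_t(x)$ be the set of real
functions $\omega$ such that
$$|\omega(z)|\le p_t(x,z),\quad
|\omega(z)-\omega(z')|\le\Big[\frac{d(z,z')}t\Big]^\eta p_t(x,z),\quad
\Big|\int\omega\,d\mu\Big|\le\Big[\frac t{\rho(x)}\Big]^\eta$$
for all $z,z'$ with $d(z,z')\le t$.

\begin{lem}\label{l2.2}
If $P_t|f|(x)<\infty$, then
$[Q_tf]_t(x)\ls\lambda_t(x)\sup_{\omega\in\cT_t(x)}|\int\omega f\,d\mu|$.
\end{lem}

\begin{proof}
We argue for each component of $Q_t$. Let $y,y'\in B(x,t)$, $h=d(y,y')/t$ and
$h'=d(z,z')/t\le1$. By (Q1) and \eqref{2.1},
$|Q_t(y,z)|\ls\lambda_t(x)^3p_t(x,z)$. By (Q1) and (Q2), the differences of
$Q_t(y,z)$ in the first and second variables are at most $Ch^\beta p_t(x,z)$
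and $Ch'^\beta p_t(x,z)$, respectively. The mixed second difference obeys all
three bounds, so it is at most $C\lambda_t(x)h^\eta h'^\eta p_t(x,z)$. Moreover,
$|Q_t1(y)|\ls[t/\rho(x)]^\beta$, by (Q3) if $t\le\rho(x)/2$ and by (Q1)
otherwise. Taking geometric means in the same way, we see that $Q_t(y,\cdot)$
and $h^{-\eta}[Q_t(y,\cdot)-Q_t(y',\cdot)]$ belong to $C\lambda_t(x)\cT_t(x)$.
\end{proof}

Define a seminorm by
$$\|f\|_Q^2=\sup_{x,t}\frac{[Q_tf]_t^2(x)}{\lambda_t(x)^2}
+\sup_B\frac1{\mu(B)}\int_B\int_0^{\min\{r_B,\rho(x)\}}[Q_tf]_t^2(x)\dt\,d\mu(x).$$

\begin{lem}\label{l2.3}
For $f\in\bmo(\X)$ we have $\|[g(f)]^2\|_{\blo}\ls\|f\|_Q^2\ls\|f\|_{\bmo}^2$.
Moreover, for every ball $B$ and every $y\in B$,
\begin{equation}\label{2.3}
\Big|([g(f)]^2)_B-\int_{r_B}^\infty|Q_tf(y)|^2\dt\Big|\ls\|f\|_Q^2.
\end{equation}
\end{lem}

\begin{proof}
Since $\int_{\rho(x)}^\infty\lambda_t(x)^2\,dt/t\ls1$, the mean of
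$\int_0^{r_B}|Q_tf|^2\,dt/t$ over $B$ is at most $C\|f\|_Q^2$. For $t\ge r_B$,
the oscillation of $|Q_tf|^2$ on $B$ is at most $C(r_B/t)^\eta\|f\|_Q^2$.
This gives \eqref{2.3}. The $\blo$ estimate follows from it; when
$r_B\ge\rho(x_B)$, take $y=x_B$.

Now let $\|f\|_{\bmo}=1$. The suprema in $[Q_tf]_t$ can be taken over a
countable dense set. By the proof of Lemma \ref{l2.2}, it therefore suffices to
bound $\int\omega_{x,t}f\,d\mu$, uniformly and in the Carleson sense, for a
jointly measurable family $\omega_{x,t}\in\cT_t(x)$. Write
$$\omega_{x,t}=\omega^0_{x,t}+\Big(\int\omega_{x,t}\,d\mu\Big)\pi_{x,t}.$$
The last term contributes at most $C\min\{1,t/\rho(x)\}^\eta\log(2+\rho(x)/t)$,
which satisfies both bounds. The function $\omega^0_{x,t}$ has integral zero
and lies in $C\cT_t(x)$, so $|\int\omega^0_{x,t}f\,d\mu|\ls1$. For $s\le t$,
cancellation gives
$$\Big|\int\omega^0_{x,t}\omega^0_{y,s}\,d\mu\Big|\ls
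\int\Big[\frac{d(y,z)}t\Big]^\eta[p_t(x,z)+p_t(x,y)]p_s(y,z)\,d\mu(z).$$
The integral of the right side in either $x$ or $y$ is at most $C(s/t)^\eta$.
By Schur's test applied to $TT^*$, the operator
$TF(x,t)=\int\omega^0_{x,t}F\,d\mu$ is bounded from $L^2(\mu)$ to
$L^2(d\mu\,dt/t)$. Apply this to $(f-f_{2B})\mathbf 1_{2B}$. The remaining part
of $f-f_{2B}$ contributes at most $C(t/r_B)^\beta$ for $x\in B$ and $t\le r_B$,
by \eqref{2.2}. The Carleson bound follows.
\end{proof}

\sect{Functions with a prescribed $g$-function}
We construct the building blocks in Subsection 3.1 and give their first use
in Subsection 3.2.

\subs{Oscillating blocks}
For $s>0$, choose a maximal $s$-separated set $\{x_\alpha\}=\{x_{s,\alpha}\}$.
The balls $B_\alpha=B(x_\alpha,2s)$ have bounded overlap. Take a partition of
unity $\{\xi_\alpha\}$ such that $\xi_\alpha\ge0$, $\xi_\alpha=0$ outside
$B_\alpha$, $\xi_\alpha\gtrsim1$ on $B(x_\alpha,s)$ and
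$\Lip\xi_\alpha\ls1/s$. With constants $\tau,c_*\in(0,1)$ to be fixed, put
$$\varphi_{s,\alpha}=c_*\Big[\xi_\alpha-\Big(\int\xi_\alpha\,d\mu\Big)\pi_{x_\alpha,\tau s}\Big],
\qquad\phi_s=\sum_\alpha\varphi_{s,\alpha}.$$
Each $\varphi_{s,\alpha}$ is real, has integral zero and vanishes outside
$B_\alpha$. It satisfies $|\varphi_{s,\alpha}|\ls1$ and
$\Lip\varphi_{s,\alpha}\ls1/s$, with constants depending on $\tau$. The
function $\phi_s$ is constant except for a deep narrow well at each
$x_\alpha$. This asymmetry is the reason for the lower bound below.

\begin{lem}\label{l3.1}
{\rm(i)} Let $F=\sum_\alpha c_\alpha\varphi_{s,\alpha}$ with bounded complex
coefficients. If $F(x)=0$ or $\rho(x)\ge s$, then for all $t>0$,
$$[Q_tF]_t(x)\ls\lambda_t(x)\min\Big\{\frac ts,\frac st\Big\}^\eta
\sum_\alpha|c_\alpha|\mu(B_\alpha)p_{\max\{s,t\}}(x,x_\alpha).$$

{\rm(ii)} One can choose $\tau$, $c_*$, $c_1\in(0,1/2)$ and $M\ge2$ so that
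$$g(\phi_s)(x)\le1\ \text{ if }\rho(x)\ge s,\qquad
\int_{s/M}^{Ms}|Q_t\phi_s(x)|^2\dt\ge c_1\ \text{ if }\rho(x)\ge M^2s.$$
\end{lem}

\begin{proof}
(i) Denote the sum by $\Sigma$, and let $\omega\in\cT_t(x)$. If $t\ge s$, we
subtract $\omega(x_\alpha)$ in each integral $\int\omega\varphi_{s,\alpha}\,d\mu$
and obtain $|\int\omega F\,d\mu|\ls(s/t)^\eta\Sigma$. If $t<s$, write
$$\int\omega F\,d\mu=\int\omega[F-F(x)]\,d\mu+F(x)\int\omega\,d\mu.$$
We have $|F(x)|\ls\Sigma$, and $|F(y)-F(x)|\ls\Sigma\,d(x,y)/s$ on $B(x,s)$.
Using \eqref{2.2} outside this ball, we bound the first term by
$C(t/s)^\eta\Sigma$. The hypothesis on $x$ gives the same bound for the second.
Now apply Lemma \ref{l2.2}.

(ii) Let first $c_*=1$, and suppose that $M\ge1/c_0$ and $\rho(x)\ge M^2s$.
If $d(x,x_\alpha)<\tau s$ for some $\alpha$, put $a=2\tau s/c_0$. For
$\tau<c_0/2$, (Q4) and reverse doubling give
$$S_a\phi_s(x)\le S_a1(x)-\frac{c_0}{V_a(x)}\int\xi_\alpha\,d\mu\le C-c\tau^{-\kappa},$$
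with $C$ and $c$ independent of $\tau$. Fix $\tau$ so that the right side is at
most $-1$. If there is no such $\alpha$, then $\phi_s(x)=1$, and we put $a=s/M$.

The proof of (i), applied to the kernels $S_t$, shows that
$$|S_{Ms}\phi_s(x)|+|S_{s/M}\phi_s(x)-\phi_s(x)|\ls M^{-\eta}.$$
Fix $M$ large. In both cases $s/M\le a\le s$ and
$|S_a\phi_s(x)-S_{Ms}\phi_s(x)|\ge1/2$. The last line of (Q4) and the
Cauchy-Schwarz inequality give the lower bound. By (i), $g(\phi_s)(x)\ls1$ if
$\rho(x)\ge s$. It remains to take $c_*$ small.
\end{proof}

\subs{Lower semicontinuous functions}
Fix $x_0\in\X$.

\begin{thm}\label{t3.1}
Let $h:\X\to(0,\infty]$ be measurable, with $\inf h>0$ and $P_1h(x_0)<\infty$.
The following statements are equivalent:

{\rm(i)} $h$ is lower semicontinuous;

{\rm(ii)} $h=g(f)$ everywhere, for some $f$ with $P_1|f|(x_0)<\infty$.

\noindent In that case $f$ can be chosen with $|f|\le Ch$, where $C$ is
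independent of $h$.
\end{thm}

\begin{proof}
In (ii), each $Q_tf$ is continuous by (Q2), so (i) follows from Fatou's lemma.

For the converse, we first describe one step. Call $f$ elementary if it is a
finite linear combination of blocks $\varphi_{s,\alpha}$ with
$\rho(x_{s,\alpha})\ge3s$. For such $f$, Lemma \ref{l3.1} gives
$[Q_tf]_t\le C_f\min\{t,1/t\}^\eta$, so $g(f)$ is bounded and uniformly
continuous. Let $\zeta$ be uniformly continuous with bounded support. Then
$\theta_s=\sum_\alpha\zeta(x_\alpha)\varphi_{s,\alpha}$ is elementary for
small $s$. As $s\to0$, uniformly in $x$,
\begin{gather}
\theta_s(x)-\zeta(x)\phi_s(x)\to0,\qquad g(\theta_s-\zeta(x)\phi_s)(x)\to0,\notag\\
\int_{\sqrt s}^\infty|Q_t\theta_s(x)|^2\dt+\int_0^{\sqrt s}|Q_tf(x)|^2\dt\to0.\label{3.1}
\end{gather}
The first limit is clear, and the others follow from Lemma \ref{l3.1}(i).
Indeed, for $c_\alpha=\zeta(x_\alpha)-\zeta(x)$, the sum in that lemma is
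bounded, and it tends to zero uniformly for $t\le\sqrt s$. It follows that
$$[g(f+\theta_s)]^2-[g(f)]^2-|\zeta|^2[g(\phi_s)]^2\to0\quad\text{uniformly}.$$

Assume (i), normalize $\inf h=1$, and put $H=h^2$. The Lipschitz functions
$$H_j(x)=\min\Big\{j,\inf_y[H(y)+jd(x,y)]\Big\}$$
increase to $H$. We construct elementary functions $f_j$, starting with
$f_1=0$. Write $G_j=[g(f_j)]^2$, and suppose that $\Delta_j=\inf(H-G_j)>0$ and
$|1+f_j|^2\ge1/2$. Put $\ep_j=2^{-j-2}\min\{1,\Delta_j\}$ and
$$a_j=\Big[\frac12\min\{1,(j-d(\cdot,x_0))_+\}(H_j-G_j)_+\Big]^{1/2},\qquad
\zeta=ia_j\frac{1+f_j}{|1+f_j|}.$$
Since $\phi_s$ is real, $|1+f_j+\zeta\phi_s|^2=|1+f_j|^2+a_j^2\phi_s^2$.
Let $f_{j+1}=f_j+\theta_{s_j}$. We take $s_j$ smaller than the previous scales,
and so small that the expression in \eqref{3.1} is at most $\ep_j^2$ and
\begin{gather}
c_1a_j^2-\ep_j\le G_{j+1}-G_j\le a_j^2+\ep_j,\label{3.2}\\
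-\ep_j\le|1+f_{j+1}|^2-|1+f_j|^2\le Ca_j^2+\ep_j.\label{3.3}
\end{gather}
Then $\Delta_{j+1}\ge\Delta_j/4$ and $|1+f_{j+1}|^2\ge1-\sum_{l\le j}\ep_l\ge1/2$,
so the construction continues.

By \eqref{3.2}, $G_j$ converges pointwise to some $G\le H$, and
$c_1\sum_ja_j^2\le G+1$. If $G(x)<H(x)$, this series would converge at $x$
although $a_j(x)\not\to0$. Hence $G=H$. By \eqref{3.3}, $|f_j|\ls h$.
Let $f/h$ be the weak-$*$ limit in $L^\infty$ of a subsequence of $f_j/h$.
Then $|f|\ls h$, and $Q_tf_j(x)\to Q_tf(x)$ along this subsequence for all $x$
and $t$. Fatou's lemma gives $g(f)\le h$. It also bounds the norm of
$Q_t(f-f_j)(x)$ in $L^2((\sqrt{s_j},\infty),dt/t)$ by $\sum_{l\ge j}\ep_l$.
Therefore $g(f)\ge g(f_j)-2\sum_{l\ge j}\ep_l$, and so $g(f)=h$.
\end{proof}

\sect{Carleson sequences}
From now on $\delta>0$ is a parameter, smaller than a suitable structural
constant; in particular $\delta\le\min\{M^{-2},1/100\}$.
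\emph{Implicit constants do not depend on $\delta$.} For $k\in\Z$, put
$$r_k=\delta^{2k},\qquad s_k=\delta r_k,\qquad W_k=(r_{k+1},r_k),\qquad
\ell=\int_{W_k}\frac{dt}t=\log\delta^{-2}.$$
Let $w_k(x)=2^j$, where $j$ is the number of $l\ge k$ with $\rho(x)<5r_l$.
Thus $w_k(x)=1$ if $\rho(x)\ge5r_k$, and $w_{k+1}(x)=w_k(x)/2$ otherwise.
If $j\ge1$, then $\rho(x)<5\delta^{2(j-1)}r_k$. Since $\delta$ is small,
\begin{equation}\label{4.1}
w_k(x)\lambda_t(x)^2\ls1\quad\text{for }t\ge r_k.
\end{equation}

\begin{defn}\label{d4.1}
For a sequence $(m_k)_{k\in\Z}$ of nonnegative measurable functions, let
$$\|(m_k)\|_\cC=\sup_{k,x}m_k(x)+\sup_B\frac1{\mu(B)}\int_B
\sum_{k:\,r_k\le\min\{r_B,\rho(x)\}}m_k(x)\,d\mu(x).$$
A sequence $D=(D_k)_{k\in\Z}$ of real continuous functions is a Carleson
sequence if $\|D\|=\|(w_k[D_k]_{r_k})\|_\cC<\infty$.
\end{defn}

For a Carleson sequence, $\sum_k|D_k|<\infty$ almost everywhere; the weights
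take care of $k\to-\infty$. The definition also gives, for $l\in\Z$,
\begin{equation}\label{4.2}
\|(m_{k+l})_k\|_\cC\le(1+|l|)\|(m_k)\|_\cC.
\end{equation}

\begin{lem}\label{l4.1}
Suppose that $m_k(x)=0$ whenever $\rho(x)<r_k$. If $l\in\Z$ and
$0<t_k\le\max\{r_k,r_{k+l}\}$, then
$\|(P_{t_k}m_{k+l})_k\|_\cC\ls(1+|l|)\|(m_k)\|_\cC$.
\end{lem}

\begin{proof}
Let $\|(m_k)\|_\cC=1$. The uniform bound is clear. Given $B$, it also handles
the at most $|l|$ indices with $r_k\le r_B<r_{k+l}$. For the other $k$ with
$r_k\le r_B$, we split $m_{k+l}$ along $2B$ and obtain
$$\int_BP_{t_k}m_{k+l}\,d\mu\ls\int_{2B}m_{k+l}\,d\mu+(t_k/r_B)^\beta\mu(B).$$
The sum of these quantities is at most $C\mu(B)$.
\end{proof}

\begin{prop}\label{p4.1}
{\rm(i)} For $H\in\blo(\X)$ there is a Carleson sequence $Y$ with $Y_k\ge0$,
$\|Y\|\ls\ell\|H\|_{\blo}$ and $\|H-\sum_kY_k\|_\infty\ls\|H\|_{\blo}$.

{\rm(ii)} For real $b\in\bmo(\X)$ there is a Carleson sequence $Y$ with
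$\|Y\|\ls\ell\|b\|_{\bmo}$ and $b=\sum_kY_k$ almost everywhere.
\end{prop}

\begin{proof}
(i) Let $\|H\|_{\blo}=1$ and $H_*(x)=\lim_{r\to0}\einf_{B(x,r)}H$. This function
is lower semicontinuous. By Lemma \ref{l2.1}(i) and the differentiation
theorem, $-C\le H_*\le H\le H_*+C$ almost everywhere. For integers $j\ge1$,
let $d_j(x)$ be the distance from $x$ to the closed set $\{H_*\le j\}$. Since
$|H|_{B(x,\rho(x))}\le1$, we have $d_j\le\rho$. Put
$$\zeta_{j,k}=\min\{1,(d_j/r_k-2)_+\},\qquad
Y_k=\sum_{j\ge1}(\zeta_{j,k}-\zeta_{j,k-1})\ge0.$$
Then $\sum_kY_k=\sum_{j\ge1}\mathbf 1_{\{H_*>j\}}$, which differs from $H$ by
at most $C$ almost everywhere.

We have $[Y_k]_{r_k}(x)\ls n_k(x)$, where $n_k(x)$ is the number of $j$ with
$r_k<d_j(x)<4r_{k-1}$. If $n_k(x)\ne0$, then $\rho(x)>r_k$, so $w_k(x)\le2$.
Each $j$ counted by $n_k(x)$ satisfies
$$H_{B(x,4r_{k-1})}-C\le j\le H_{B(x,r_k)}.$$
The two means differ by at most $C\ell$, and hence $n_k\ls\ell$. For fixed $x$,
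each $j$ is counted for at most two values of $k$. The same argument therefore
gives, for almost every $x$ in a ball $B$,
$$\sum_{k:\,r_k\le r_B}n_k(x)\le2\big(H(x)-H_{5\delta^{-2}B}+C\big)_+.$$
The mean of the right side over $B$ is at most $C\ell$. This proves (i).

(ii) By (i) and Lemma \ref{l2.1}(ii), it suffices to treat the case
$\|b\|_\infty\le1$. We use rapidly decreasing scales, as in Gagliardo's trace
theorem \cite{ga}. Take a maximal disjoint family of balls
$B(y_i,\rho(y_i)/40)$, $i\ge1$. Since $\rho$ is $1$-Lipschitz, the balls
$B_i=B(y_i,\rho(y_i)/10)$ cover $\X$, and the balls $3B_i$ form a locally finite
family of bounded overlap. Write $b=\sum_ib^i$, where $|b^i|\le\mathbf 1_{B_i}$.

The averages $\Pi_tF(x)=\int\pi_{x,t}F\,d\mu$ satisfy
$[\Pi_tF]_t(x)\ls|F|_{B(x,2t)}$ and $\Lip\Pi_tF\ls\|F\|_\infty/t$. Fix $i$.
We choose numbers $r_{B_i}\ge t_1>t_2>\cdots$ among the $r_k$, and write
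$$b_0=0,\qquad b_l=\Pi_{t_l}b^i,\qquad v_l=\inf_{y\in3B_i}V_{t_l}(y)>0.$$
As $\Pi_tb^i\to b^i$ in $L^1$, the choice can be made so that
$$\|b^i-b_l\|_1+\mu(B_i)t_l/t_{l-1}\le2^{-i-l}v_{l-1}\qquad(l\ge2).$$
Let $Y^i_k=b_l-b_{l-1}$ if $r_k=t_l$, and $Y^i_k=0$ for the other $k$.
Then $\sum_kY^i_k=b^i$ almost everywhere. Also
$[b_l-b_{l-1}]_{t_l}\ls\mathbf 1_{3B_i}$, and the corresponding weight $w_k$
equals one on $3B_i$. From
$$b_l-b_{l-1}=\Pi_{t_l}(b^i-b_{l-1})+(\Pi_{t_l}b_{l-1}-b_{l-1})$$
we get, for $l\ge3$,
$$\int_\X[b_l-b_{l-1}]_{t_l}\,d\mu\ls\|b^i-b_{l-1}\|_1+\mu(B_i)t_l/t_{l-1}\ls2^{-i-l}v_{l-2}.$$
If a ball $B$ meets $3B_i$ and $l_0$ is the first index with $t_{l_0}\le r_B$,
then $v_{l_0}\ls\mu(B)$. We use the uniform bound for $l=l_0,l_0+1$ and the
integral bound for larger $l$. This yields
$$\int_B\sum_{k:\,r_k\le r_B}w_k[Y^i_k]_{r_k}\,d\mu\ls\mu(B\cap3B_i)+2^{-i}\mu(B).$$
Summing over $i$, we find that $Y=\sum_iY^i$ satisfies $\|Y\|\ls1$.
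\end{proof}

\sect{Decomposition of localized BMO and BLO functions}
In Subsection 5.1 we construct a bounded function $u$ for which the integrals
$\int_{W_k}|Q_tu|^2\,dt/t$ are prescribed up to a small error. In Subsection
5.2 we remove the error.

\subs{Bounded functions with prescribed amplitudes}
We abbreviate $x_{s_k,\alpha}$ and $\varphi_{s_k,\alpha}$ to $x_{k,\alpha}$ and
$\varphi_{k,\alpha}$. Let $a_k\ge0$ be functions which vanish identically for
all large $k$. Suppose that there are measurable functions $A_k$ such that
\begin{equation}\label{5.1}
\sup_{B(x,r_k)}a_k\le A_k(x),\qquad A_k(x)=0\ \text{ if }\rho(x)<3r_k,\qquad
\|(A_k^2)\|_\cC\le\sigma\le1.
\end{equation}
Define
\begin{equation}\label{5.2}
\theta_k=\sum_\alpha a_k(x_{k,\alpha})\varphi_{k,\alpha},\qquad
u=\exp\Big(i\sum_k\theta_k\Big)-1.
\end{equation}
Thus $|u|\le2$. We compare $u$ with $U=\sum_kU_k$, where
$$z_k=i\exp\Big(i\sum_{j<k}\theta_j\Big),\qquad
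U_k=\sum_\alpha z_k(x_{k,\alpha})a_k(x_{k,\alpha})\varphi_{k,\alpha}.$$
In these sums over $k$, the number of nonzero terms at $x$ grows at most
logarithmically with $d(x,x_0)$. So $Q_t$ may be applied term by term. Put
$$G_k=A_k^2+P_{r_k}(A_k^2)+\sum_j2^{-|j-k|}\int_{W_k}P_{\max\{t,s_j\}}(A_j^2)\dt.$$
Writing $t=\vartheta r_k$ and applying Lemma \ref{l4.1} for each
$\vartheta\in(\delta^2,1)$, we obtain
\begin{equation}\label{5.3}
\|(G_k)\|_\cC\ls\ell\sigma.
\end{equation}

\begin{lem}\label{l5.1}
Under \eqref{5.1}, $\|u-U\|_{\bmo}\ls\sigma$, $\|u\|_Q^2\ls\ell\sigma$,
$\Lip z_k\ls\sigma^{1/2}/r_k$, and
\begin{equation}\label{5.4}
\int_{W_k}\lambda_t^{-2}[Q_t(U-U_k)]_t^2\dt\ls\delta^\eta G_k.
\end{equation}
\end{lem}

\begin{proof}
We have $|\theta_j|\ls A_j$ and $\Lip\theta_j\ls\sigma^{1/2}/s_j$, which gives
the bound for $\Lip z_k$. More precisely,
$|\theta_j(y)-\theta_j(x)|\ls A_j(x)d(x,y)/s_j$ when $d(x,y)\le r_j/2$.
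By telescoping, $u-U=\sum_kR_k$, where
$$R_k=-iz_k(e^{i\theta_k}-1-i\theta_k)
+\sum_\alpha[z_k-z_k(x_{k,\alpha})]a_k(x_{k,\alpha})\varphi_{k,\alpha}.$$
Hence $R_k(x)=0$ if $\rho(x)<3r_k$, $\Lip R_k\ls\sigma/s_k$, and
$$|R_k|\ls A_k^2+A_k\sum_{j<k}\delta^{2(k-j)}A_j\ls\sum_{j\le k}\delta^{2(k-j)}A_j^2.$$
Let $B$ be a ball. By \eqref{4.2}, the mean of $\sum_{r_k\le r_B}|R_k|$ over
$B$ is at most $C\sigma$. At most one $k$ satisfies $s_k\le r_B<r_k$, and for
it $|R_k|\ls\sigma$. The sum of the terms with $s_k>r_B$ has oscillation at
most $C\sigma$ on $B$. If $r_B\ge\rho(x_B)$, then $\rho\le2r_B$ on $B$, and only
terms of the first kind occur. Thus $\|u-U\|_{\bmo}\ls\sigma$.

By Lemma \ref{l3.1}(i),
$$[Q_tU_j]_t\ls\lambda_t\min\{t/s_j,s_j/t\}^\eta P_{\max\{t,s_j\}}A_j.$$
In particular, $[Q_tU]_t\ls\lambda_t\sigma^{1/2}$ and
$\int_{W_k}[Q_tU_k]_t^2\,dt/t\ls G_k$. For $t\in W_k$ and $j\ne k$,
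$$\min\{t/s_j,s_j/t\}^\eta\le\delta^{\eta(2|j-k|-1)}\le\delta^{\eta/2}2^{-|j-k|},$$
so the Cauchy-Schwarz inequality gives \eqref{5.4}. Up to endpoints, an
interval $(0,r)$ is covered by the $W_k$ with $r_k\le r$ and one more. Hence
$\|U\|_Q^2\ls\ell\sigma$ by \eqref{5.3}. Lemma \ref{l2.3}, applied to $u-U$,
now gives $\|u\|_Q^2\ls\ell\sigma$.
\end{proof}

Next put
$$\chi_k=\min\{1,(\rho/r_k-4)_+\},\qquad\Psi_k=\int_{W_k}|Q_t\phi_{s_k}|^2\dt.$$
If $\rho(x)\ge3r_k$, Lemma \ref{l3.1} shows that $c_1\le\Psi_k(x)\le1$ and
\begin{equation}\label{5.5}
[\Psi_k-\Psi_k(x)]_{r_{k+1}}(x)\ls\int_{W_k}\Big(\frac{r_{k+1}}t\Big)^\eta
\min\Big\{\frac t{s_k},\frac{s_k}t\Big\}^{2\eta}\dt\ls\delta^\eta.
\end{equation}
Fix $K\in\Z$. Given a Carleson sequence $D$, let
$a_k=[\chi_k(D_k)_+]^{1/2}$ for $k\le K$ and $a_k=0$ for $k>K$. Denote the
function \eqref{5.2} by $u_D$, and define the error sequence $E(D)$ by
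$$E(D)_{k+1}=\int_{W_k}|Q_tu_D|^2\dt-a_k^2\Psi_k.$$

\begin{lem}\label{l5.2}
If $\|D\|\le\delta^\eta$, then $\|E(D)\|\ls\ell^2\delta^{\eta/2}\|D\|$.
\end{lem}

\begin{proof}
Condition \eqref{5.1} holds with $A_k^2=[a_k^2]_{r_k}$ and $\sigma=2\|D\|$.
Write $u=u_D$, and fix $k$ and $x$. We freeze the coefficients of $U_k$ at $x$:
$$X=z_k(x)a_k(x)\phi_{s_k},\qquad U_k-X=\sum_\alpha c_\alpha\varphi_{k,\alpha}.$$
Let $d_\alpha=d(x,x_{k,\alpha})$. The bound for $\Lip z_k$ and the inequality
$|a-a'|\le|a^2-a'^2|^{1/2}$ for $a,a'\ge0$ give
$$|c_\alpha|\ls(d_\alpha/r_k)^{\eta/2}A_k(x)+a_k(x_{k,\alpha})\mathbf 1_{\{d_\alpha\ge r_k\}}.$$
If $\rho(x)<s_k$, then $U_k(x)=X(x)=0$, so Lemma \ref{l3.1}(i) applies at $x$
in every case. Together with \eqref{2.2}, it gives, for $t\in W_k$,
\begin{align*}
[Q_t(U_k-X)]_t(x)&\ls\lambda_t(x)\min\Big\{\frac t{s_k},\frac{s_k}t\Big\}^\eta
\Big(\frac{\max\{t,s_k\}}{r_k}\Big)^{\eta/2}(A_k+P_{r_k}A_k)(x)\\
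&\ls\lambda_t(x)\delta^{\eta/2}G_k(x)^{1/2}.
\end{align*}
Let $N_k=\int_{W_k}\lambda_t^{-2}[Q_t(u-U)]_t^2\,dt/t$. By Lemmas \ref{l2.3}
and \ref{l5.1}, $\|(N_k)\|_\cC\ls\ell\sigma^2\ls\ell\delta^\eta\sigma$.
Using \eqref{5.4} and Lemma \ref{l3.1}(i), we have, at the point $x$,
$$\int_{W_k}\lambda_t^{-2}[Q_t(u-X)]_t^2\dt\ls\ell\delta^\eta G_k+N_k,\qquad
\int_{W_k}\lambda_t^{-2}[Q_tX]_t^2\dt\ls G_k.$$
For $t\in W_k$, expanding the square shows that
$$\big[|Q_tu|^2-|Q_tX|^2\big]_{r_{k+1}}\le
\delta^{\eta/2}[Q_tX]_t^2+2\delta^{-\eta/2}[Q_t(u-X)]_t^2.$$
Moreover, $\int_{W_k}|Q_tX|^2\,dt/t=a_k(x)^2\Psi_k$. By \eqref{5.5},
$$\big[(a_k^2-a_k(x)^2)\Psi_k\big]_{r_{k+1}}(x)\ls\delta^{2\eta}A_k(x)^2,$$
and $w_{k+1}(x)=1$ if $A_k(x)\ne0$. Combining these estimates with \eqref{4.1},
we obtain
$$w_{k+1}[E(D)_{k+1}]_{r_{k+1}}\ls\ell\delta^{\eta/2}G_k+\delta^{-\eta/2}N_k.$$
The lemma follows from \eqref{5.3}, the bound for $(N_k)$ and \eqref{4.2}.
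\end{proof}

\subs{The decomposition theorems}
We can now realize the sum of any Carleson sequence exactly.

\begin{prop}\label{p5.1}
Let $\delta$ be small enough. For every Carleson sequence $Y$ there are
$u,v\in L^\infty(\X)$ with $\|u\|_\infty^2+\|v\|_\infty^2\ls\delta^{-\eta}\|Y\|$ and
$$\sum_kY_k=[g(u)]^2-[g(v)]^2\quad\text{almost everywhere}.$$
If all $Y_k$ are nonnegative, then in addition
$\|v\|_Q^2\ls\ell^3\delta^{\eta/2}\|Y\|$.
\end{prop}

\begin{proof}
\emph{Step 1: the linear part.} Define
$(\cS D)_{k+1}=(1-\chi_k\Psi_k)D_k$. This operator preserves nonnegativity.
By \eqref{5.5} and $\Lip\chi_k\le1/r_k$,
$$[1-\chi_k\Psi_k]_{r_{k+1}}(x)\le1-\chi_k(x)\Psi_k(x)+C\delta^\eta.$$
If $\rho(x)\ge5r_k$, the right side is at most $1-c_1+C\delta^\eta$. Otherwise
it is at most $1+C\delta^\eta$, and $w_{k+1}(x)=w_k(x)/2$. With $q=1-c_1/2$ and
$\delta$ small, we get in both cases
$$w_{k+1}[(\cS D)_{k+1}]_{r_{k+1}}\le q\,w_k[D_k]_{r_k}.$$
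By iteration and \eqref{4.2}, $\|\cS^lD\|\le(1+l)q^l\|D\|$. Thus
$(I-\cS)^{-1}=\sum_{l\ge0}\cS^l$ has norm at most $C_1=(1-q)^{-2}$, which does
not depend on $\delta$.

\emph{Step 2: a fixed point for each $K$.} By homogeneity we may assume that
$\|Y\|=\delta^\eta/(2C_1)$. Let $\mathcal K=\{D:\|D\|\le\delta^\eta\}$ and
$$\mathcal F(D)=(I-\cS)^{-1}\big[Y-E(D)+E(-D)\big].$$
Since $\ell^2\delta^{\eta/2}\to0$ as $\delta\to0$, Lemma \ref{l5.2} shows that
$\mathcal F(\mathcal K)\subset\mathcal K$ for small $\delta$, uniformly in $K$.

Give $\mathcal K$ the topology of pointwise convergence on $\Z\times\X$. It is
convex, and it is compact by Tychonoff's theorem and Fatou's lemma. It is
metrizable, since $\X$ is separable and the $k$-th components are
equicontinuous. The sums in \eqref{5.2} are finite at each point, so $u_D(x)$
depends continuously on $D$. By dominated convergence, so does $E(D)_k(x)$.
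The Neumann series converges uniformly on bounded sets, and hence $\mathcal F$
is continuous. By the Schauder-Tychonoff theorem, it has a fixed point $D$.
Put $u=u_D$ and $v=u_{-D}$. Because $(D_k)_+-(D_k)_-=D_k$, the equation
$D=\mathcal F(D)$ gives, for $k\le K$,
\begin{equation}\label{5.6}
D_{k+1}-D_k=Y_{k+1}-\int_{W_k}\big(|Q_tu|^2-|Q_tv|^2\big)\dt.
\end{equation}

Suppose that $Y\ge0$, and let $D'=(I-\cS)^{-1}[E(D)-E(-D)]$. Then
$D+D'\ge0$, so $(D_k)_-\le|D'_k|$. The amplitudes of $v$ therefore satisfy
\eqref{5.1} with $A_k(x)^2=\sup_{B(x,r_k)}\chi_k|D'_k|$ and $\sigma=\|D'\|$.
By Lemmas \ref{l5.1} and \ref{l5.2},
\begin{equation}\label{5.7}
\|v\|_Q^2\ls\ell\|D'\|\ls\ell^3\delta^{\eta/2}\|Y\|.
\end{equation}

\emph{Step 3: the limit $K\to\infty$.} Along a subsequence, the fixed points
converge in $\mathcal K$, and the functions $u$, $v$ converge weak-$*$ in
$L^\infty$. Denote the limits again by $D$, $u$ and $v$, so that
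$|u|,|v|\le2$. Since $Q_t(x,\cdot)\in L^1$, the values $Q_tu(x)$ and $Q_tv(x)$
converge boundedly. Hence \eqref{5.6} holds for the limits and for all
$k\in\Z$, and \eqref{5.7} is preserved by Fatou's lemma. We do not need the
limits to have the form \eqref{5.2}.

As $D$ is a Carleson sequence, $D_k\to0$ almost everywhere when
$k\to\pm\infty$. By Lemma \ref{l2.3}, $g(u)$ and $g(v)$ are finite almost
everywhere. Summing \eqref{5.6} over $k$ completes the proof.
\end{proof}

The following is our main result.

\begin{thm}\label{t5.1}
Let $\rho$ be an admissible function on an RD-space $\X$, and let $g$ be as in
Definition \ref{d2.3}. A real function $b$ belongs to $\bmo(\X)$ if and only if
there are complex-valued $u,v\in L^\infty(\X)$ such that
$$b=[g(u)]^2-[g(v)]^2\quad\text{almost everywhere}.$$
Moreover, $\|b\|_{\bmo}\sim\inf(\|u\|_\infty^2+\|v\|_\infty^2)$, the infimum
running over all such pairs.
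\end{thm}

\begin{proof}
If $b$ has this form, Lemma \ref{l2.3} gives
$\|b\|_{\bmo}\ls\|u\|_\infty^2+\|v\|_\infty^2$. For the converse, fix a small
$\delta$ and combine Propositions \ref{p4.1}(ii) and \ref{p5.1}.
\end{proof}

For functions in $\blo(\X)$, the second square can be made small.

\begin{thm}\label{t5.2}
Under the assumptions of Theorem \ref{t5.1}, let $H\in\blo(\X)$ and $\ep>0$.
There are $u,h\in L^\infty(\X)$ and $W\ge0$ such that
$$[g(u)]^2=H+h+W\quad\text{almost everywhere},$$
$\|W\|_{\blo}\le\ep$ and $\|h\|_\infty\le C\|H\|_{\blo}$. Here $C$ is
independent of $H$ and $\ep$.
\end{thm}

\begin{proof}
Apply Proposition \ref{p5.1} to the sequence $Y$ of Proposition \ref{p4.1}(i).
Put $h=\sum_kY_k-H$ and $W=[g(v)]^2$. By Lemma \ref{l2.3},
$\|W\|_{\blo}\ls\ell^4\delta^{\eta/2}\|H\|_{\blo}$, which is at most $\ep$ when
$\delta$ is small.
\end{proof}

Recall that $\bmo(\X)$ is the dual of the localized Hardy space
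$H^1_\rho(\X)$; see \cite{yyz2}. Theorem \ref{t5.1} thus has the following
consequences.

\begin{cor}\label{c5.1}
{\rm(i)} The real bilinear map
$(f_1,f_2)\mapsto\mathrm{Re}\int_0^\infty Q_tf_1\cdot\overline{Q_tf_2}\,dt/t$
sends $L^\infty(\X)\times L^\infty(\X)$ onto the space of real functions in
$\bmo(\X)$.

{\rm(ii)} For every real bounded function $a$ with bounded support,
$$\|a\|_{H^1_\rho}\sim\sup_{\|u\|_\infty\le1}\Big|\int_\X a\,[g(u)]^2\,d\mu\Big|.$$
\end{cor}

\begin{proof}
For (i), put $f_1=u+v$ and $f_2=u-v$. For (ii), compute the norm of $a$ by
duality, and use Theorem \ref{t5.1} in both directions.
\end{proof}

\begin{rem}
Complex values are used in \eqref{5.2} to keep $u$ bounded. Since the kernels
are real, $[g(u)]^2=[g(\mathrm{Re}\,u)]^2+[g(\mathrm{Im}\,u)]^2$, so four real
bounded functions suffice in Theorem \ref{t5.1}. We do not know whether two do.
\end{rem}

\sect{Applications}
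We verify the assumptions for Schr\"odinger operators in Subsection 6.1, prove
the negative result in Subsection 6.2, and treat the circle in Subsection 6.3.

\subs{Schr\"odinger operators}
Let $\cL_0$ be one of the four operators considered in \cite[Section 7]{yyz}:

(a) $-\Delta$ on $\R^d$, $d\ge3$;

(b) $-w^{-1}\mathrm{div}(A\nabla)$ on $(\R^d,w\,dx)$, $d\ge3$, where
$w\in A_2(\R^d)$ and $A$ is real symmetric with $A(x)\xi\cdot\xi\sim w(x)|\xi|^2$;

(c) the nonnegative sub-Laplacian on a Heisenberg group;

(d) the nonnegative sub-Laplacian of a left invariant H\"ormander system on a
connected and simply connected nilpotent Lie group.

\noindent Let $n$ be the dimension used there, so that $V_R(x)\ls(R/r)^nV_r(x)$
for $r\le R$. Let $V\ge0$, $V\not\equiv0$, satisfy the reverse H\"older
inequality $[(V^q)_B]^{1/q}\le CV_B$ for some $q>\max\{1,n/2\}$. Then
$$\rho(x)=\sup\{r>0:r^2V_{B(x,r)}\le1\}$$
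is admissible; here $V_B$ is the mean of the potential over $B$. Put
$$T_s=e^{-s(\cL_0+V)},\qquad\widetilde T_s=e^{-s\cL_0},\qquad
Q_t=t^2\partial_sT_s|_{s=t^2}.$$

\begin{prop}\label{p6.1}
In each of the cases {\rm(a)} through {\rm(d)}, Theorems \ref{t3.1}, \ref{t5.1}
and \ref{t5.2} and Corollary \ref{c5.1} hold for the $g$-function of $\cL_0+V$.
\end{prop}

\begin{proof}
Write $\Gamma_t(x,y)=V_t(x)^{-1}\exp\{-d(x,y)^2/(Ct^2)\}$. The following
estimates, with some $\beta\in(0,1]$, are collected in \cite[Section 7]{yyz}.
We have $0\le T_{t^2}\ls\Gamma_t$, $|Q_t|\ls[1+t/\rho(x)]^{-1}\Gamma_t$ and
$|Q_t1(x)|\ls[t/\rho(x)]^\beta$. For $d(x,x')\le t/2$, the increments of
$T_{t^2}$ and $Q_t$ in $x$ are at most $C[d(x,x')/t]^\beta\Gamma_t(x,y)$.
The kernel $\widetilde T_{t^2}$ has integral one and a Gaussian lower bound, and
\begin{equation}\label{6.1}
|T_{t^2}(x,y)-\widetilde T_{t^2}(x,y)|\ls[t/\rho(x)]^\beta\Gamma_t(x,y).
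\end{equation}
The kernels are symmetric and $\Gamma_t\ls p_t$, so (Q1) through (Q3) hold.
For (Q4), take $S_t=T_{t^2}$. The bound for $S_t1-1$ and the lower bound follow
from \eqref{6.1}, and $S_t-S_a=2\int_a^tQ_s\,ds/s$.
\end{proof}

\subs{One square is not enough}
In view of Bennett's theorem, one might expect that $W=0$ is possible in
Theorem \ref{t5.2}. This fails, even if $u$ may lie in $\bmo$ and
multiplicative constants are allowed.

\begin{thm}\label{t6.1}
In case {\rm(a)}, for every potential $V$ as above, there is a nonnegative
compactly supported $H\in\blo(\R^d)$ such that no $f\in\bmo(\R^d)$ and no
constant $C>0$ satisfy
\begin{equation}\label{6.2}
C^{-1}H-C\le[g(f)]^2\le C(H+1)\quad\text{almost everywhere}.
\end{equation}
\end{thm}

\begin{proof}
Write $x=(x_1,x')$ and $t_k=4^{-k}$, and let
$$H_0(x)=\sum_{k\ge1}\log^+\frac{t_k}{2|x_1-t_k|}.$$
As functions of $x_1$, the summands live on the disjoint intervals
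$J_k=(t_k/2,3t_k/2)$, and they are uniformly in $\mathrm{BLO}(\R)$. If an
interval $I$ lies in no $J_k$, then each nonempty $I\cap J_k$ reaches an
endpoint of $J_k$, so the mean of $H_0$ over $I$ is bounded. Hence, for balls
in $\R^d$,
$$(H_0)_B-\einf_BH_0\ls1,\qquad(H_0)_B\ls\log(2+1/r_B).$$
Let $H=\psi H_0$, where $\psi$ is Lipschitz and compactly supported,
$0\le\psi\le1$, and $\psi=1$ on $B(0,2)$. Then
$H_B-\einf_BH\ls1+\min\{1,r_B\}\log(2+1/r_B)\ls1$. The balls with
$r_B\ge\rho(x_B)$ which meet the support of $\psi$ have radii bounded below.
Thus $H\in\blo(\R^d)$.

Suppose that \eqref{6.2} holds; constants may now depend on $f$. Since $g(f)$
is lower semicontinuous, it is bounded on the whole closed half-space
$\{x_1\le0\}$. Therefore
$$\ep_k=\int_{|x'|<1}\int_{t_k}^{2t_k}|Q_tf(0,x')|^2\dt\,dx'\to0.$$
By Fubini's theorem, there are points $x^k\in B(0,1/2)$ with $x^k_1=0$ such
that the functions $q_k(y,t)=Q_{t_kt}f(x^k+t_ky)$ satisfy
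\begin{equation}\label{6.3}
\int_{|y'|<1}\int_1^2|q_k((0,y'),t)|^2\dt\,dy'\ls\ep_k.
\end{equation}

By Lemma \ref{l2.3}, the $q_k$ are uniformly bounded and, for each $t$,
equicontinuous in $y$. Pass to a subsequence which converges locally uniformly
in $y$ at each time $a=1/j$, $j\ge1$. The identity
$Q_t=(t/a)^2T_{t^2-a^2}Q_a$ and \eqref{6.1} show that $q_k$ converges pointwise
on $\R^d\times(0,\infty)$ to a function $q_\infty$, and that
$$q_\infty(\cdot,t)=(t/a)^2e^{(t^2-a^2)\Delta}q_\infty(\cdot,a)\qquad(t>a=1/j).$$
So $F(y,s)=q_\infty(y,\sqrt s)/s$ is a real analytic solution of the heat
equation. By \eqref{6.3} and analyticity, it vanishes on $\{y_1=0\}$. Then all
the derivatives $\partial_{y_1}^{2j}F=(\partial_s-\Delta_{y'})^jF$ vanish there
too, and hence $F$ is odd in $y_1$. Let $e_1=(1,0,\dots,0)$. Since
$g(f)(x^k-t_ke_1)\ls1$, Fatou's lemma gives
\begin{equation}\label{6.4}
\int_0^\infty|q_\infty(e_1,t)|^2\dt=\int_0^\infty|q_\infty(-e_1,t)|^2\dt<\infty.
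\end{equation}

Now let $z^k=x^k+t_ke_1$ and $0<\ep<1/2$. On $B(z^k,\ep t_k)$ we have
$H\ge\log(1/(2\ep))$. By \eqref{6.2} and \eqref{2.3},
$$\int_{\ep t_k}^\infty|Q_tf(z^k)|^2\dt\ge c\log\frac1\ep-C.$$
Applying \eqref{2.3} to $B(x^k,2t_k)$ at the two points $x^k$ and $z^k$, we
also get
$$\int_{2t_k}^\infty|Q_tf(z^k)|^2\dt\le[g(f)(x^k)]^2+C\ls1.$$
Subtracting and letting $k\to\infty$, we obtain
$\int_\ep^2|q_\infty(e_1,t)|^2\,dt/t\ge c\log(1/\ep)-C$, with constants
independent of $\ep$. This contradicts \eqref{6.4}.
\end{proof}

\begin{rem}
The function $H$ above is lower semicontinuous. By Theorem \ref{t3.1},
$1+H=[g(f)]^2$ for some $f$ with $|f|^2\ls1+H$. So the obstruction comes
entirely from the requirement $f\in\bmo$. Theorems \ref{t5.2} and \ref{t6.1}
show that, in case (a), the functions $[g(f)]^2+h$ with $f\in\bmo$ and $h$ real
and bounded form a proper subset of $\blo$ which is dense for the $\bmo$ norm.
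We have no intrinsic description of this subset.
\end{rem}

\subs{The classical $g$-function}
Let $\mathbb T=\R/2\pi\Z$. For $f\in L^1(\mathbb T)$ with harmonic extension
$F$ to the unit disc, let
$$[g(f)(x)]^2=\int_0^1(1-r)|\nabla F(re^{ix})|^2\,dr.$$

\begin{prop}\label{p6.2}
{\rm(i)} A real function belongs to $\mathrm{BMO}(\mathbb T)$ if and only if it
equals $[g(u)]^2-[g(v)]^2$ almost everywhere for some
$u,v\in L^\infty(\mathbb T;\mathbb C)$.

{\rm(ii)} Let $1\le p\le\infty$, and let $h:\mathbb T\to(0,\infty]$ belong to
$L^p(\mathbb T)$. Then $h=g(f)$ everywhere for some
$f\in L^p(\mathbb T;\mathbb C)$ if and only if $h$ is lower semicontinuous.
\end{prop}

\begin{proof}
Take $\rho\equiv1$, and let $S_t$ be the Poisson kernel for the radius
$e^{-t}$. The substitution $r=e^{-t}$ shows that $g$ comes from the kernels
$Q_t=[t(e^t-1)]^{1/2}(\partial_tS_t,\partial_xS_t)$. Here $Q_t1=0$. For $t\le1$,
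the other conditions of Definition \ref{d2.3}, with $\beta=1$, follow from the
usual estimates for the Poisson kernel. For $t\ge1$, the kernel $Q_t$ and its
spatial derivatives decay exponentially in $t$. Now apply Theorems \ref{t5.1}
and \ref{t3.1}, noting that a positive lower semicontinuous function on
$\mathbb T$ has a positive infimum.
\end{proof}

\renewcommand{\refname}{\centerline{\normalsize REFERENCES}}
\end{document}
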